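\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\e}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Zg}{Z^{\rm grav}}

\title{Conical spaces, the sum over geometries\\ and loop model holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate exactly the sum over solid tori in AdS$_3$ gravity at negative Newton constant, keeping on each solid torus the whole tower of conical excess saddles. For every central charge $c=13-6p-6/p$ with $p>0$, the Maloney--Witten regularization of this sum has a discrete spectrum. It equals the torus partition function of a known logarithmic conformal field theory: the critical $O(n)$ loop model with $n=-2\cos(\pi/p)$ if the winding numbers are odd, and the $PSU(n)$ model if they are arbitrary. This replaces the modular completion postulated in Raeymaekers' $c_{p,1}$ holography by a computation, and removes the restriction to integer $p$. The $c_{p,1}$ triplet partition function follows from the same formula once a Wilson line is inserted, as do those of all diagonal minimal models. We also prove a uniqueness property of the answer and a version of the identity which is exact on any finite lattice.
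\end{abstract}

\section{Introduction}

A direct way to extract a partition function from three-dimensional gravity is to add up the contributions of all solid tori that fill a given boundary torus. At large positive central charge this sum was evaluated by Maloney and Witten \cite{MW}. Its density of states is continuous and not positive \cite{MW,KM}, so it cannot belong to a single compact conformal field theory (CFT). One would like to know an example with the following three properties.
\begin{enumerate}[I]
\item There is a semiclassical limit $|c|\to\infty$.
\item Global AdS$_3$ is a state of the theory.
\item The sum over geometries gives the partition function of one identifiable CFT.
\end{enumerate}

The examples known to us each miss one of these. At the unitary minimal values $c<1$ the sum is finite, and in a few cases such as the Ising model it gives a single theory \cite{CGHMV,Jian}. In general it gives a combination of modular invariants, which need not be physical \cite{MMS,BKOZ}. Abelian Chern--Simons theories and tensor powers of the Ising theory reach large $c$, but describe ensembles \cite{ACHT,MW2,Dym}. Adding conical deficits to Einstein gravity can repair positivity but leaves the spectrum continuous \cite{BCM}.

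The work closest to ours is that of Raeymaekers \cite{Ray}, who gave up unitarity and took $c$ large and negative. The Chern--Simons formulation then has a tower of smooth solitons above global AdS$_3$, the conical surpluses \cite{CGGR}. Their quantization gives the degenerate Virasoro representations $(r,1)$ \cite{PPR,Ray14,CFR,Ray} at
\begin{equation}\label{c}
c=c_{p,1}=13-6p-\frac{6}{p}.
\end{equation}
For integer $p$ it was proposed in \cite{Ray} that the dual theory is the logarithmic triplet model. That proposal meets I and II, but its modular invariant partition function was a guess. It was obtained by dropping a gauge constraint and adding winding sectors by hand. The sum over geometries was not carried out, and the bulk origin of most of the states was left open.

In this work we carry out the sum. Our main result, Theorem \ref{main}, is that for every real $p>0$
\begin{equation}\label{headline}
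\sum_{\text{solid tori }\gamma}\ \sum_{r\ \rm odd}|\chi_{r,1}(\gamma\tau)|^2=Z^{O(n)}(\tau),\qquad
\sum_{\text{solid tori }\gamma}\ \sum_{r\geq1}|\chi_{r,1}(\gamma\tau)|^2=Z^{PSU(n)}(\tau),
\end{equation}
with $n=-2\cos(\pi/p)$. The left-hand sides are regularized as in \cite{MW}. The right-hand sides are the torus partition functions of the critical loop models \cite{FSZ,RS,GNJRS,RJRS}. No normalization is adjusted and no states are added. At genus one this gives an example with all of I--III, the semiclassical limit being the dense loop phase at $n\to-2$. The triplet partition function of \cite{Ray} is also a sum over geometries, but of surpluses carrying a Wilson line.

We take the contribution of each saddle from \cite{Ray}, and the loop model partition functions from the literature just cited. The identities relating them are proved below. Sorting a Gaussian lattice sum into $SL(2,\ZZ)$ orbits is a standard device, see e.g.\ \cite{DKL}. The new point is that, once all surpluses are included, the null state subtractions assemble into series whose modular sum is exactly zero.

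Section \ref{secsaddles} lists the saddles and defines the sum. Section \ref{secsum} rewrites it in free field variables and proves a general summation formula. Section \ref{secloop} identifies the result, and gives the uniqueness statement and the lattice version. Section \ref{sectriplet} returns to integer and rational $p$, where we recover the triplet and minimal models and include spinning surpluses.

\section{AdS$_3$ gravity and conical saddles}\label{secsaddles}

This section fixes the quantity to be computed. It is a Euclidean version of the setting of \cite{Ray,CGGR}.

\subsection{Saddles on the solid torus}

Euclidean AdS$_3$ gravity is described by a flat $PSL(2,\CC)$ connection and its complex conjugate. Let the boundary be the torus $z\sim z+2\pi\sim z+2\pi\tau$, with $\tau=\tau_1+i\tau_2$. The Drinfeld--Sokolov boundary conditions bring the boundary connection to the form
\begin{equation}
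a=\begin{pmatrix}0&\lambda^2/4\\-1&0\end{pmatrix}dz ,
\end{equation}
where $\lambda^2$ is proportional to the stress tensor. It is holomorphic and doubly periodic, hence constant.

A solid torus is specified by its meridian $2\pi(\mc\tau+\md)$, with $\mc,\md$ coprime and defined up to a common sign. Equivalently it is specified by a coset
\begin{equation}
\gamma=\begin{pmatrix}\ma&\mb\\ \mc&\md\end{pmatrix}\in\Gamma_\infty\backslash\Gamma,\qquad \Gamma=PSL(2,\ZZ),
\end{equation}
where $\Gamma_\infty$ is generated by $\tau\to\tau+1$. The connection extends over this solid torus exactly when its meridian holonomy is trivial in $PSL(2,\CC)$. For $\lambda=0$ the holonomy is parabolic, and otherwise it is diagonalizable with eigenvalues $e^{\pm i\pi\lambda(\mc\tau+\md)}$. The saddles are therefore
\begin{equation}
\lambda=\pm\frac{r}{\mc\tau+\md},\qquad r=1,2,\ldots
\end{equation}
For $\gamma=1$ this is the static surplus with total angle $2\pi r$, and $r=1$ is thermal AdS$_3$.

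The meridian holonomy in $SL(2,\CC)$ is $(-1)^r$. We may admit every $r$, or only those with the same holonomy as global AdS$_3$. We treat both choices together by imposing
\begin{equation}
r\equiv1 \bmod L,\qquad L\in\{1,2\}.
\end{equation}
Surpluses with different left and right winding numbers are not real Euclidean saddles. We come back to them in section \ref{secspin}.

\subsection{Weights and regularization}

With $q=e^{2\pi i\tau}$, the Kac characters at central charge (\ref{c}) are
\begin{equation}\label{chi}
\chi_{r,s}=\frac{q^{(pr-s)^2/4p}-q^{(pr+s)^2/4p}}{\eta}.
\end{equation}
The $r$-th surplus and its boundary gravitons contribute $|\chi_{r,1}|^2$. This was obtained in \cite{Ray} at one loop from the path integral, and to all orders from the operator formalism, with $p$ the absolute value of the Chern--Simons level. We adopt it as the definition of the weight of a saddle. The level of the parity invariant Euclidean theory is not quantized, so $p$ can be any positive number. The contribution of the solid torus $\gamma$ is then $f_L(\gamma\tau)$, where
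\begin{equation}
f_L=\sum_{r\geq1,\ r\equiv1\ (L)}|\chi_{r,1}|^2 .
\end{equation}

For a function $f$ invariant under $\tau\to\tau+1$, and any point $\sigma$ of the upper half plane, put
\begin{equation}\label{Pdef}
\PP_\e[f](\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\im\gamma\sigma)^\e f(\gamma\tau).
\end{equation}
We write $\PP[f]$ for the value at $\e=0$ of its analytic continuation from large $\re\e$. The choice $\sigma=\tau$ is the prescription of Maloney and Witten \cite{MW}, and our results will not depend on $\sigma$. The gravity partition function is
\begin{equation}
\Zg_L=\PP[f_L].
\end{equation}
Note that the continuation in $\e$ is performed after both $r$ and $\gamma$ have been summed.

\section{Free field variables and the Poincar\'e sum}\label{secsum}

We now write $f_L$ in terms of winding sectors of a free boson. In these variables the sum over $\gamma$ can be done one sector at a time.

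\subsection{Towers of excess}

For real $e,w,m$ define
\begin{equation}\label{KZ}
K_{e,w}=\frac{q^{(pe+w)^2/4p}\,\bar q^{(pe-w)^2/4p}}{|\eta|^2},\qquad
Z_{w,m}=\frac{1}{\sqrt{p\tau_2}\,|\eta|^2}\exp\Big(-\frac{\pi|w\tau+m|^2}{p\tau_2}\Big).
\end{equation}
The first is the character of a Verma module of spin $ew$. The second is the amplitude of a boson with windings $(w,m)$ around the two cycles. Both are even under reversing the signs of both labels. Since $\sqrt{\tau_2}|\eta|^2$ is modular invariant, $Z_v(\gamma\tau)=Z_{v\gamma}(\tau)$ for any row vector $v=(w,m)$. A Gaussian integral gives
\begin{equation}\label{fourier}
K_{e,w}=\int_\RR dm\,e^{-2\pi iem}Z_{w,m}.
\end{equation}

We call the following sum a \emph{tower}, and rewrite it by Poisson summation:
\begin{equation}\label{tower}
\Theta_{\alpha,w}\equiv\sum_{e\in L\ZZ+\alpha}K_{e,w}=\frac1L\sum_{m\in\ZZ}e^{-2\pi i\alpha m/L}\,Z_{w,m/L}.
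\end{equation}
A tower is \emph{admissible} if all its spins are integers, that is if $Lw\in\ZZ$ and $\alpha w\in\ZZ$. The dependence of $\Theta$ on $L$ is left implicit.

Expanding (\ref{chi}) gives
\begin{equation}
|\chi_{r,s}|^2=K_{r+s/p,0}+K_{-r+s/p,0}-K_{r,s}-K_{-r,s}.
\end{equation}
The class $1\bmod L$ is symmetric under $r\to-r$. For $L=1$ we may also add the term with $r=0$, because $K_{s/p,0}=K_{0,s}$. Hence, for every positive integer $s$,
\begin{equation}\label{seed}
\sum_{r\geq1,\ r\equiv1\ (L)}|\chi_{r,s}|^2=\Theta_{1+s/p,\,0}-\Theta_{1,s}.
\end{equation}
The null state subtractions thus form a single admissible tower of nonzero winding. This is where all the surpluses are needed.

\subsection{Much ado about zero}

We use two facts about analytic continuation. The first is classical \cite{Iwaniec}: the Eisenstein series $E(\sigma,\e)=\sum_{\Gamma_\infty\backslash\Gamma}(\im\gamma\sigma)^\e$ converges absolutely for $\re\e>1$, continues meromorphically to $\CC$, and satisfies
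\begin{equation}\label{E0}
E(\sigma,0)=1 .
\end{equation}
The second is proved in appendix \ref{app}.

\begin{lemma}\label{lem}
For $\im z>0$ the series $H(z,\e)=\sum_{j\in\ZZ}|z+j|^{-2\e}$ continues holomorphically to the region $\mathcal D=\{\re\e>-\frac12,\ \e\neq\frac12\}$, with a simple pole at $\e=\frac12$, and
\begin{equation}
H(z,0)=0 .
\end{equation}
If $\im z$ is bounded above and $\e$ lies in a compact subset of $\mathcal D$, then $|H|$ is bounded by a polynomial in $1/\im z$.
\end{lemma}

Below, $\gcd v$ is the greatest common divisor of the entries of $v\in\ZZ^2$, with $\gcd(0,0)=0$.

\begin{theorem}\label{sum}
Let $A_v(\tau)$, $v\in\ZZ^2$, decay faster than any power of $|v|$ and satisfy $A_v(\gamma\tau)=A_{v\gamma}(\tau)$ for $\gamma\in SL(2,\ZZ)$. Let $\varphi:\ZZ^2\to\CC$ be bounded and even, with $\varphi(w,m+w)=\varphi(w,m)$, and with $\varphi(w,m)=0$ for $|w|$ larger than some $w_0$. Put $f=\sum_v\varphi(v)A_v$.

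Then $\PP_\e[f]$ converges absolutely for $\re\e>1$, continues meromorphically to $\re\e>-\frac12$, and is regular at $\e=0$, where
\begin{equation}\label{master}
\PP[f]=\sum_{v\in\ZZ^2}\varphi(0,\gcd v)\,A_v .
\end{equation}
\end{theorem}

\begin{proof}
We have $f(\gamma\tau)=\sum_v\varphi(v\gamma^{-1})A_v(\tau)$. Since $\varphi$ is bounded, the double sum over $\gamma$ and $v$ converges absolutely for $\re\e>1$, and
\begin{equation}\label{Cv}
\PP_\e[f]=\sum_vC_v(\e)A_v,\qquad C_v(\e)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\im\gamma\sigma)^\e\,\varphi(v\gamma^{-1}).
\end{equation}
For $v=0$ we get $C_0(\e)=\varphi(0,0)E(\sigma,\e)$, so that $C_0(0)=\varphi(0,0)$ by (\ref{E0}).

For $v\neq0$ write $v=(0,\ell)\delta$, with $\ell=\gcd v$ and $\delta\in SL(2,\ZZ)$, and put $\sigma'=\delta\sigma$. Replacing $\gamma$ by $\gamma\delta$ in (\ref{Cv}), and using $(0,\ell)\gamma^{-1}=(-\ell\mc,\ell\ma)$, we find
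\begin{equation}
C_v(\e)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\frac{(\im\sigma')^\e}{|\mc\sigma'+\md|^{2\e}}\,\varphi(-\ell\mc,\ell\ma).
\end{equation}
There is one coset with $\mc=0$. The others have $\mc\geq1$, and they contribute only if $\ell\mc\leq w_0$. By the periodicity of $\varphi$, the value $\varphi(-\ell\mc,\ell\ma)$ depends on $\ma$ only modulo $\mc$. Since $\ma\md\equiv1\bmod\mc$, it depends on $\md$ only modulo $\mc$. Summing over each residue class of $\md$ gives
\begin{equation}\label{Cvfinal}
C_v(\e)=(\im\sigma')^\e\Bigg[\varphi(0,\ell)+\sum_{1\leq\mc\leq w_0/\ell}\mc^{-2\e}\sum_{\substack{\md\bmod\mc\\ \gcd(\mc,\md)=1}}\varphi(-\ell\mc,\ell\ma)\,H\Big(\sigma'+\frac{\md}{\mc},\e\Big)\Bigg].
\end{equation}
The bracket has a number of terms bounded independently of $v$. By Lemma \ref{lem}, $C_v$ continues to $\mathcal D$ and $C_v(0)=\varphi(0,\ell)$.

It remains to justify continuing term by term. The bottom row of $\delta$ is $v/\ell$, so at fixed $\sigma$ the number $\im\sigma'$ lies between a positive multiple of $|v|^{-2}$ and a constant. By Lemma \ref{lem}, on each compact subset of $\mathcal D$ the function $|C_v(\e)|$ is then bounded by a polynomial in $|v|$. The sum over $v\neq0$ in (\ref{Cv}) therefore converges locally uniformly on $\mathcal D$. It has at most a simple pole at $\e=\frac12$, as one sees by multiplying by $\e-\frac12$ and using the maximum principle. Setting $\e=0$ gives (\ref{master}).
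\end{proof}

Geometrically, a sector with winding vector $v\neq0$ receives its whole value from the one solid torus whose meridian is parallel to $v$. The other solid tori come in infinite families related by Dehn twists along $v$, and each family adds up to zero.

We apply the theorem with $A_v=Z_{v/L}/L$. By (\ref{tower}), a tower corresponds to the even part of the function which equals $e^{-2\pi i\alpha m/L}$ at $(Lw,m)$ and vanishes elsewhere. Admissibility gives the required periodicity. We conclude that, for admissible towers,
\begin{equation}\label{towersum}
\PP[\Theta_{\alpha,w}]=0\quad(w\neq0),\qquad
\PP[\Theta_{\alpha,0}]=Z_L(\alpha)\equiv\frac1L\sum_{v\in\ZZ^2}\cos\Big(\frac{2\pi\alpha\gcd v}{L}\Big)Z_{v/L}.
\end{equation}
Together with (\ref{seed}) this gives, for every positive integer $s$,
\begin{equation}\label{general}
\PP\Big[\sum_{r\geq1,\ r\equiv1\ (L)}|\chi_{r,s}|^2\Big]=Z_L\Big(1+\frac sp\Big).
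\end{equation}

\section{Modular invariant extension and loop models}\label{secloop}

The function $Z_L(\alpha)$ is familiar in statistical mechanics. It is the Coulomb gas partition function of a critical loop gas in which contractible loops have weight $-2\cos(\pi/p)$ and non-contractible loops have weight $2\cos\pi\alpha$ \cite{FSZ}, see also \cite{RRJ}. For $L=1$ the loops cross each cycle of the torus an even number of times. The value $\alpha=1+1/p$ chosen by gravity is one for which all loops have the same weight.

\subsection{The partition function}

Define polynomials $x_d$ by $x_d(2\cos\theta)=2\cos d\theta$.

\begin{theorem}\label{main}
Let $p>0$, $n=-2\cos(\pi/p)$ and $L\in\{1,2\}$. The regularized sum over geometries exists, is independent of $\sigma$, and equals
\begin{align}
\Zg_L&=\frac1{2L}\sum_{v\in\ZZ^2}x_{2\gcd(v)/L}(n)\,Z_{v/L}\label{main1}\\
&=\sum_{r\geq1,\ r\equiv1\ (L)}|\chi_{r,1}|^2+\sum_{w\in\frac1L\ZZ_{>0}}\ \sum_{e\in\frac1w\ZZ}D_{e,w}(n)\,K_{e,w},\label{main2}
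\end{align}
where
\begin{equation}\label{D}
D_{e,w}(n)=\delta_{w,1}\,\delta_{e\in L\ZZ+1}+\frac1{Lw}\sum_{m=0}^{Lw-1}e^{2\pi iem/L}\,x_{2\gcd(Lw,m)/L}(n).
\end{equation}
\end{theorem}

\begin{proof}
Equation (\ref{main1}) is (\ref{general}) at $s=1$, since $2\cos\pi(1+1/p)=n$. To obtain (\ref{main2}), write $v=(W,m)$ and treat each $W$ separately.

By (\ref{tower}), the terms with $W=0$ add up to $\Theta_{1+1/p,0}$. By (\ref{seed}) this is $f_L+\Theta_{1,1}$, which accounts for the first sum in (\ref{main2}) and the first term in (\ref{D}).

For $W=Lw>0$, the terms with $\pm W$ add up to $\frac1L\sum_m X(m)Z_{w,m/L}$, where $X(m)=x_{2\gcd(W,m)/L}(n)$ has period $W$. Expand
\begin{equation}
X(m)=\sum_{j=0}^{W-1}\hat X_j\,e^{-2\pi ijm/W},\qquad \hat X_j=\frac1W\sum_{m=0}^{W-1}e^{2\pi ijm/W}X(m).
\end{equation}
By (\ref{tower}) these terms equal $\sum_j\hat X_j\,\Theta_{j/w,w}$. Each $e\in\frac1w\ZZ$ occurs in exactly one of these towers, and $e/L\equiv j/W\bmod1$ in that tower. This gives the second term in (\ref{D}).
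\end{proof}

We can now compare with the literature. In the notation of \cite[section 2]{GNJRS}, where $c=13-6\beta^2-6\beta^{-2}$ and $n=-2\cos\pi\beta^2$, the partition function of the $O(n)$ model \cite{FSZ,RS} is
\begin{equation}
Z^{O(n)}=\sum_{s\in2\mathbb N+1}\chi_{\langle1,s\rangle}+\sum_{r\in\frac12\mathbb N^*}\sum_{s\in\frac1r\ZZ}\Big(\delta_{r,1}\delta_{s\in2\ZZ+1}+\frac1{2r}\sum_{r'=0}^{2r-1}e^{\pi ir's}x_{\gcd(2r,r')}(n)\Big)\chi^N_{(r,s)}.
\end{equation}
For $\beta^2=1/p$ the characters there are $\chi_{\langle1,s\rangle}=|\chi_{s,1}|^2$ and $\chi^N_{(r,s)}=K_{-s,r}$. Since $D_{-e,w}=D_{e,w}$, this is (\ref{main2}) with $L=2$, term by term. For $L=1$, (\ref{main1}) is the Coulomb gas sum restricted to even crossing numbers, which is the partition function of the $PSU(n)$ model \cite{RS,RJRS}. This establishes (\ref{headline}). The range $p>1$ is the dense phase and $\frac12\leq p\leq1$ is the dilute phase.

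\subsection{Properties of the spectrum}

The spectrum is discrete. Indeed the primary of $K_{e,w}$ has dimension $\frac{c-1}{12}+\frac12(pe^2+w^2/p)$, and only finitely many of the pairs $(e,w)$ in (\ref{main2}) lie below any bound. The surpluses, global AdS$_3$ among them, reappear in (\ref{main2}) with coefficient one. The other solid tori add only Verma characters.

At large $p$ and fixed $(e,w)$, the added states have $h-c/24\approx pe^2/4$. This is the energy of a cone of total angle $2\pi|e|$, or of the massless BTZ geometry when $e=0$. The sum over geometries thus generates states with the energies of cones of rational angle. No matter field is needed to account for them.

The multiplicities display a global symmetry which was not put in. From (\ref{D}),
\begin{equation}
\begin{aligned}
L=2:&\quad D_{0,1/2}=n,\qquad D_{0,1}=\tfrac12(n+2)(n-1),\qquad D_{1,1}=\tfrac12n(n-1),\\
L=1:&\quad D_{e,1}=n^2-1 .
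\end{aligned}
\end{equation}
These are the dimensions of the vector, traceless symmetric and adjoint representations of $O(n)$, and of the adjoint of $PSU(n)$.

For some explicit checks, introduce the compact boson partition function
\begin{equation}\label{B}
B(g)=\frac{\sqrt g}{\sqrt{\tau_2}|\eta|^2}\sum_{(w,m)\in\ZZ^2}e^{-\pi g|w\tau+m|^2/\tau_2}.
\end{equation}
By (\ref{tower}), $B(1/p)=\sum_{e,w\in\ZZ}K_{e,w}$, which shows that $B(g)=B(1/g)$. We also have
\begin{equation}\label{sublattice}
\frac1L\sum_{v\in\ell\ZZ^2}Z_{v/L}=\frac1\ell\,B\Big(\frac{\ell^2}{L^2p}\Big).
\end{equation}
The diagonal $(N,N')$ minimal model has the partition function \cite{FSZ,FSZ2}
\begin{equation}\label{min}
Z^{\rm min}_{N,N'}=\tfrac12\big[B(NN')-B(N/N')\big].
\end{equation}

At $p=1$ and $L=1$, (\ref{towersum}) gives $\Zg_1=B(1)$, the $SU(2)_1$ model. At $p=\frac34$ and $L=2$, where $c=\frac12$ and $n=1$, the cosine in (\ref{towersum}) is, with $d=\gcd v$,
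\begin{equation}
\cos\frac{\pi d}{3}=\frac12-\delta_{2|d}-\frac32\,\delta_{3|d}+3\,\delta_{6|d}.
\end{equation}
Then (\ref{sublattice}) gives $\Zg_2=\frac12[B(\frac13)-B(\frac43)-B(3)+B(12)]=Z^{\rm min}_{4,3}$. This is the Ising partition function, correctly normalized.

\subsection{Uniqueness}

One may ask how much the answer owes to the regularization. In a theory containing the degenerate field $(L+1,1)$, fusion shifts $e$ by $\pm L$, so it is natural to require the spectrum to consist of complete towers. Under this requirement the sector of zero winding determines everything else.

\begin{proposition}\label{unique}
Suppose that $L^2p\notin\ZZ$. Let $Z$ be the sum of $\Theta_{\alpha,0}$ and a series of admissible towers with $w>0$, whose coefficients are bounded by a polynomial in $w$. If $Z$ is modular invariant, then $Z=Z_L(\alpha)$.
\end{proposition}

\begin{proof}
We first show that if $b:\ZZ^2\to\CC$ is even and polynomially bounded, and $\sum_vb(v)Z_{v/L}=0$ for all $\tau$, then $b=0$. Consider the even tempered distribution
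\begin{equation}
\mu(e,w)=\sum_{W\in\ZZ}\nu_W(e)\,\delta\Big(w-\frac WL\Big),\qquad \nu_W(e)=\sum_{m\in\ZZ}b(W,m)\,e^{2\pi iem/L}.
\end{equation}
By the inverse of (\ref{fourier}), $\mu$ annihilates $q^{X^2/4p}\bar q^{Y^2/4p}$ for all $\tau$, where $X=pe+w$ and $Y=pe-w$. Differentiating in $\tau$ and $\bar\tau$ at $\tau=i$, we see that it annihilates every polynomial in $X^2,Y^2$ times a fixed Gaussian. By the completeness of Hermite functions, these are dense among the Schwartz functions that are even in both $X$ and $Y$.

As $\mu$ is even, it must therefore be odd under $Y\to-Y$, which exchanges $pe$ and $w$. Its support lies in $w\in\frac1L\ZZ$, hence also in $pe\in\frac1L\ZZ$. So each $\nu_W$ is supported in $\frac1{Lp}\ZZ$. But $\nu_W$ has period $L$, and $L\notin\frac1{Lp}\ZZ$. Its support is thus empty, and $b=0$.

Now (\ref{tower}) gives $Z-Z_L(\alpha)=\sum_vC(v)Z_{v/L}$, with $C$ even, polynomially bounded, and $C(0,m)=0$. The left-hand side is modular invariant. Applying the first step to $b(v)=C(v)-C(v\gamma^{-1})$ shows that $C$ is constant on $SL(2,\ZZ)$ orbits. Every orbit contains a vector $(0,m)$, so $C=0$.
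\end{proof}

Any prescription which completes $f_L$ to a modular invariant by adding such towers therefore gives $\Zg_L$. At the excluded values of $p$ the same holds if the prescription is continuous in $p$.

\subsection{Closing the loop}\label{seclattice}

The identity (\ref{headline}) has a counterpart which needs neither criticality nor a continuum limit. Draw a finite graph on the torus, and consider a model whose configurations $\omega$ are systems of disjoint simple loops on it:
\begin{equation}
Z^{\rm lat}=\sum_\omega W(\omega)\,n^{|\omega|}.
\end{equation}
Here $|\omega|$ is the number of loops. The number $n$ and the weights $W$ are arbitrary, so $W$ may include insertions of local operators.

To attach an amplitude to the solid torus $\gamma$, cut the boundary along a meridian. The states of the meridian disc are the non-crossing pairings of the points where $\omega$ meets the cut. The cut cylinder acts on these states by gluing, with a factor $n$ for every closed loop. Let $t_\gamma(\omega)$ be the trace of this action, and put $Z_\gamma=\sum_\omega W(\omega)t_\gamma(\omega)$. This is the Temperley--Lieb analogue of the Turaev--Viro amplitude of a solid torus, which was recently studied for the Ising model in \cite{Oku}.

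\begin{proposition}\label{lattice}
The series $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\im\gamma\sigma)^\e Z_\gamma$ continues analytically to $\e=0$, where it equals $Z^{\rm lat}$.
\end{proposition}

\begin{proof}
It suffices to treat one $\omega$. By cyclicity of the trace, $t_\gamma(\omega)$ depends only on the isotopy class of $\omega$, so we may assume that $\omega$ meets the meridian minimally. Each contractible loop gives a factor $n$ for every $\gamma$, and we remove these loops. If nothing is left then $t_\gamma=1$, and the claim is (\ref{E0}).

Otherwise there remain $k\geq1$ parallel loops. After a change of homology basis, which replaces $\sigma$ by some $\sigma'$, their class is $(0,1)$. For $\mc=0$ they are meridians and $t_\gamma=n^k$. For $\mc\geq1$ they meet the cut in $k\mc$ points, and the cylinder acts on these points as a rotation of order $\mc$. Then $t_\gamma$ is the number $M_\mc$ of non-crossing pairings invariant under this rotation.

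Draw the pairings with straight chords between equally spaced points. For $\mc\geq3$ an invariant pairing contains no diameter, since a diameter would cross its own image. Taking the quotient by the rotation therefore identifies invariant pairings with non-crossing systems of arcs joining $k$ points on a once-punctured disc. Their number $M$ does not depend on $\mc$. With $y=\im\sigma'$, the series for $\omega$ is thus
\begin{equation}
n^ky^\e+M\big(E(\sigma',\e)-y^\e\big)+y^\e\Big[(M_1-M)\,H(\sigma',\e)+2^{-2\e}(M_2-M)\,H(\sigma'+\tfrac12,\e)\Big].
\end{equation}
At $\e=0$ this equals $n^k$, by (\ref{E0}) and Lemma \ref{lem}.
\end{proof}

This explains why all loops acquire the same weight in Theorem \ref{main}: each configuration gets its weight from the solid torus in which its loops are contractible. The Coulomb gas description suggests that at criticality $Z_\gamma$ tends to $f_L(\gamma\tau)$. We do not prove this, and Theorem \ref{main} does not rely on it.

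\section{Back to the $c_{p,1}$ models}\label{sectriplet}

For integer $p$, the partition function proposed in \cite{Ray} is that of the triplet model \cite{Flohr,GK},
\begin{equation}
Z^{\rm triplet}=\sum_{e,w\in\ZZ}K_{e,w}=B(1/p)=Z_1(0).
\end{equation}
For $p\geq2$ it differs from $\Zg_L$. Its ground state $K_{0,0}$ has dimension $\frac{c-1}{12}$, and every state in (\ref{main2}) lies strictly higher. In loop language the non-contractible loops of the triplet model have weight $2$ instead of $n$, as was observed for $p=2$ in \cite{MPR}. In this section we find the sum over geometries that does give $Z^{\rm triplet}$. We then check that the discrepancy is not due to our omission of spinning surpluses.

\subsection{Wilson lines, triplet models and minimal models}

We regard $|\chi_{r,s}|^2$ as the contribution of the $r$-th surplus with a Wilson line in the $s$-dimensional representation along its core. Such states arise from matter on the surplus background in \cite{PPR}. Only the characters enter the following statement.

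\begin{proposition}\label{rational}
Let $p=N/N'$ with $N,N'$ coprime positive integers. Then
\begin{equation}\label{rat}
\PP\Big[\sum_{r\geq1}|\chi_{r,N}|^2\Big]=B(N/N'),\qquad
\PP\Big[\sum_{s=1}^{N-1}\sum_{r\geq1}|\chi_{r,s}|^2\Big]=B(NN')-B(N/N').
\end{equation}
\end{proposition}

\begin{proof}
Use (\ref{general}) with $L=1$. For $s=N$ the cosine in (\ref{towersum}) equals one, which gives $B(1/p)=B(N/N')$. For the second formula use $\sum_{s=1}^{N-1}\cos(2\pi dsN'/N)=N\delta_{N|d}-1$ together with (\ref{sublattice}).
\end{proof}

For $N'=1$ the second sum in (\ref{rat}) vanishes, and we obtain
\begin{equation}\label{triplet}
Z^{\rm triplet}=\PP\Big[\sum_{r\geq1}|\chi_{r,p}|^2\Big]=\PP\Big[\sum_{s=1}^{p}\sum_{r\geq1}|\chi_{r,s}|^2\Big].
\end{equation}
This derives the partition function of \cite{Ray} as a sum over geometries, with the null states correctly removed from every saddle. The first seed is the tower of surpluses built on the state $(1,p)$, which is the ground state of the triplet model. The second contains each diagonal degenerate representation at $c_{p,1}$ exactly once.

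For $N,N'\geq2$ the second sum in (\ref{rat}) is $2Z^{\rm min}_{N,N'}$, by (\ref{min}). The lines $s$ and $N-s$ contribute equally, so for odd $N$ we can write
\begin{equation}
Z^{\rm min}_{N,N'}=\PP\Big[\sum_{\substack{1\leq s<N\\ s\ \rm odd}}\ \sum_{r\geq1}|\chi_{r,s}|^2\Big].
\end{equation}
This includes the $(N,2)$ models, whose central charge is large and negative. At the level of the partition function it answers the question raised in \cite{Ray} of a surplus description for these models. The underlying decomposition of minimal models into loop gases with modified non-contractible weights goes back to \cite{Pasquier}.

\subsection{Spinning surpluses}\label{secspin}

Let $p\geq2$ be an integer. The Lorentzian theory of \cite{Ray} contains the states $(r,1)\otimes(\tilde r,1)$ with $r+\tilde r$ even. In the modules of the triplet algebra they occur in the product of the $r$- and $\tilde r$-dimensional representations of $sl(2)$. The multiplets of total spin $J$ are counted by
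\begin{equation}
f_L^{(J)}=\sum_{\substack{r,\tilde r\equiv1\ (L),\ \ r+\tilde r\ {\rm even}\\ |r-\tilde r|\leq2J<r+\tilde r}}\chi_{r,1}\,\bar\chi_{\tilde r,1},\qquad J=0,1,2,\ldots
\end{equation}
In particular $f_L^{(0)}=f_L$, and the vacuum module of the left- and right-moving triplet algebras has the character $\sum_J(2J+1)f_2^{(J)}$.

\begin{proposition}\label{spin}
For every $J\geq0$ one has $\PP[f_L^{(J)}]=\Zg_L$.
\end{proposition}

\begin{proof}
Extend (\ref{chi}) to all integers $r$, so that $\chi_{-r,1}=-\chi_{r,1}$, and define
\begin{equation}
S_j=\sum_{r\in L\ZZ+j+1}\chi_{r+j,1}\,\bar\chi_{r-j,1}.
\end{equation}
For positive $r,\tilde r\equiv1\bmod L$, the coefficient of $\chi_{r,1}\bar\chi_{\tilde r,1}$ in $S_j$ is
\begin{equation}
\delta_{r-\tilde r,2j}+\delta_{r-\tilde r,-2j}-\delta_{r+\tilde r,2j}-\delta_{r+\tilde r,-2j}.
\end{equation}
Hence $f_L^{(J)}=\frac12\sum_{|j|\leq J}S_j$ and $S_0=2f_L$. On the other hand, multiplying out the characters gives
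\begin{equation}
S_j=\Theta_{j+1+1/p,\,pj}+\Theta_{j+1-1/p,\,pj}-\Theta_{j+1,\,pj+1}-\Theta_{j+1,\,pj-1}.
\end{equation}
These towers are admissible because $p$ is an integer. For $j\neq0$ they all have nonzero winding because $p\geq2$. So $\PP[S_j]=0$ for $j\neq0$, by (\ref{towersum}).
\end{proof}

If the spinning surpluses are included with their triplet multiplicities up to any total spin $J$, the result is therefore $(J+1)^2\Zg_L$. Only the normalization changes. We make no claim about other ways of regularizing the infinite sum over $J$.

\section{Discussion}

Summing over the conical saddles as well as over solid tori turns the Poincar\'e series of three-dimensional gravity into the partition function of a single loop model, at arbitrarily large negative central charge. The mechanism has two parts. The surpluses fill out complete momentum towers of one free boson. Every nonzero winding vector of that boson is then fixed by an infinite group of Dehn twists, whose regularized sum vanishes.

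We close with the limitations of the result and some open questions.
\begin{itemize}
\item The weights $|\chi_{r,1}|^2$ are an input, and we have summed only over solid tori. We have not shown that other topologies give no contribution, nor treated boundaries of higher genus or with several components.

\item The multiplicities (\ref{D}) are in general neither positive nor integer. This is the usual situation for loop models, where they are dimensions of objects in Deligne categories \cite{BR,GNJRS}. Property III of the introduction holds in the sense in which these models are CFTs. A bulk realization of their $O(n)$ or $PSU(n)$ symmetry remains to be found.

\item For positive integers $e,w$ the characters $K_{\pm e,w}$ belong to logarithmic modules of the loop model \cite{GZ,NR}. Those with $w=1$ have the weights of the null states removed from the surpluses, so the other solid tori restore states at exactly these weights. A partition function cannot detect Jordan cells, however. Proposition \ref{lattice} extends the identity to local lattice correlators, and a continuum version could be compared with the torus one-point functions of \cite{RRJ}.

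\item For $SL(N)$ higher spin gravity with $N\geq3$ the two windings are vectors in a lattice of higher rank. When they are linearly independent their stabilizer in $SL(2,\ZZ)$ is trivial, and the cancellation in (\ref{Cvfinal}) is not available. We do not know whether a discrete spectrum survives in that case.
\end{itemize}

\appendix
\section{Continuation of the sum over Dehn twists}\label{app}

Here we prove Lemma \ref{lem}. Since $H(z+1,\e)=H(z,\e)$, we may assume $|\re z|\leq\frac12$. Let $\im z\leq Y$. For $\re\e>\frac12$, pairing $j$ with $-j$ gives
\begin{equation}\label{Hcont}
H(z,\e)=|z|^{-2\e}+2\zeta(2\e)+\sum_{j\geq1}j^{-2\e}\Big(\Big|1+\frac zj\Big|^{-2\e}+\Big|1-\frac zj\Big|^{-2\e}-2\Big).
\end{equation}
For real $t\in[-1,1]$ we have $\frac12\leq|1+tz|\leq2+Y$. The second derivative of $t\mapsto|1+tz|^{-2\e}$ is therefore bounded, uniformly in $z$ and locally uniformly in $\e$. By Taylor's theorem the bracket in (\ref{Hcont}) is $O(j^{-2})$, with the same uniformity.

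The series thus defines a holomorphic function on $\re\e>-\frac12$, bounded uniformly in $z$ on compact sets. The only pole of (\ref{Hcont}) in this half plane is that of $\zeta(2\e)$. Since $\im z\leq|z|\leq1+Y$, the first term is bounded by a polynomial in $1/\im z$. Finally, at $\e=0$ every bracket vanishes, and $H(z,0)=1+2\zeta(0)=0$. \qed

\end{document}
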